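\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[itemize]{leftmargin=*}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{athm}{Theorem}
 \renewcommand{\theathm}{\Alph{athm}}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}
 \newtheorem{nota}[thm]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\hQ}{\hat{\Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mcR}{\mathring{\cR}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\uU}{\underline{U}}
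\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\us}{\underline{s}}
\newcommand{\ut}{\underline{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hpsi}{\hat\psi}
\newcommand{\Hur}{\mathrm{Hur}}
\newcommand{\Arr}{\mathrm{Arr}}
\newcommand{\NAdm}{\mathrm{NAdm}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\del}{\partial}
\newcommand{\set}[1]{\left\{#1\right\}}
\renewcommand{\phi}{\varphi}

\title{Hurwitz-Ran spaces via loops and grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short proofs of Bianchi's three main theorems on Hurwitz-Ran spaces with monodromies in a partially multiplicative quandle (PMQ) $\Q$: functoriality, the homeomorphism between $\Hur((0,1)^2;\Q_+)$ and the simplicial Hurwitz space $\Hur^\Delta(\Q)$ for locally finite $\Q$, and the criterion for $\Q$ to be Poincar\'e. The topology of a Hurwitz-Ran space can be tested on finitely many loops. Lifting these loops along a map of the plane proves functoriality. Taking them to be the boundaries of the boxes of a grid proves the homeomorphism, without any use of functoriality.
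\end{abstract}
\maketitle

\section{Introduction}
Bianchi has constructed two kinds of spaces of points in the plane that carry monodromies in a \emph{partially multiplicative quandle} (PMQ) $\Q$, and that may collide when their monodromies can be multiplied. The \emph{simplicial Hurwitz space} $\Hur^\Delta(\Q)$ of \cite{Hur1} is an open subspace of the geometric realisation of a bisimplicial set, and has cells in the style of \cite{FN,Fuchs}. The \emph{Hurwitz-Ran space} $\Hur(\cX,\cY;\Q,G)$ of \cite{Hur2} is defined without coordinates, for a \emph{nice couple} $\cY\subseteq\cX$ of subsets of the plane and a \emph{PMQ-group pair} $(\Q,G)$.

In this article we reprove the three main theorems of \cite{Hur2}. All definitions are recalled below, and no result of \cite{Hur2} is used.

\subsection{Statement of results}
The first result is proved in Theorem \ref{thm:functor}.
\begin{athm}\label{thm:A}
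The space $\Hur(\cX,\cY;\Q,G)$ is a functor of the PMQ-group pair $(\Q,G)$ and of the nice couple $(\cX,\cY)$. For complete $\Q$ it is also functorial with respect to lax morphisms of nice couples.
\end{athm}
Our morphisms form a larger class than those of \cite{Hur2}: they need not be semi-algebraic, and their fibres need only be connected. The proof also gives continuity in the morphism, for the compact-open topology.

Write $\Q_+=\Q\setminus\set{\one}$. The second result is proved in Theorem \ref{thm:homeo}.
\begin{athm}\label{thm:B}
For an augmented and locally finite PMQ $\Q$ there is a homeomorphism $\upsilon\colon\Hur^\Delta(\Q)\to\Hur((0,1)^2;\Q_+)$.
\end{athm}
The continuous bijection $\upsilon$ exists for every augmented $\Q$, and we show that it is a homeomorphism \emph{only} if $\Q$ is locally finite. This extends \cite[Example 9.2]{Hur2}.

The components $\Hur^\Delta(\Q)(a)$ of $\Hur^\Delta(\Q)$ are indexed by the elements $a$ of the completion $\hQ\supseteq\Q$. An augmented, locally finite $\Q$ is \emph{Poincar\'e} if all components are topological manifolds. It is \emph{$R$-Poincar\'e}, for a commutative ring $R$, if they are $R$-homology manifolds. The third result is proved in Theorem \ref{thm:Poincare}.
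\begin{athm}\label{thm:C}
Let $\Q$ be augmented and locally finite. If $\Hur^\Delta(\Q)(a)$ is a topological manifold (respectively, an $R$-homology manifold) for every $a\in\Q$, then $\Q$ is Poincar\'e (respectively, $R$-Poincar\'e).
\end{athm}

\subsection{Outline of the article}
In Section \ref{sec:values} we define the \emph{value} of a loop at a configuration. In Section \ref{sec:topology} we recall the topology of Hurwitz-Ran spaces and reduce it to a finite test on values. Section \ref{sec:functoriality} proves Theorem \ref{thm:A}. In Section \ref{sec:grids}, which is independent of Section \ref{sec:functoriality}, we introduce grids and construct $\upsilon$. Section \ref{sec:Poincare} proves Theorems \ref{thm:B} and \ref{thm:C}. Appendix \ref{sec:deferred} contains a classical cancellation argument in free groups.

\subsection{Motivation}
The results of \cite{Hur2} underlie the work \cite{Hur3,Hur4} on deloopings of Hurwitz spaces and on moduli spaces of surfaces, so a short route to them is useful. The proofs in \cite{Hur2} are the only earlier ones that we know. Ours differ from them in two ways.
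\begin{itemize}
\item In \cite{Hur2}, several auxiliary subsets of $\pi_1(\C\setminus P)$ are given PMQ structures, with the help of mapping classes of a punctured disc, and morphisms and lax morphisms are then treated separately. We need none of these structures. We only use that a simple loop has exactly one value, and one argument covers both kinds of morphisms.
\item In \cite{Hur2}, the cells are mapped to the Hurwitz-Ran space by families of collapsing maps of the plane, which requires lax functoriality with parameters. A filtration, a product decomposition of neighbourhoods and a properness argument then lead to Theorem \ref{thm:B}. We instead read off an array from a configuration using a grid. Erasing a line of the grid is a face map, and a basic neighbourhood is a set on which the array is constant. Continuity of both $\upsilon$ and $\upsilon^{-1}$ follows from these two facts.
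\end{itemize}

\subsection{Acknowledgments}
The definitions, the three theorems and the map $\upsilon$ are Bianchi's. The loops $\rho_{i,j}$ of Section \ref{sec:grids}, and the identities between them, are a version for grids of a computation in the appendix of \cite{Hur2}. For Theorem \ref{thm:C} we keep the strategy of \cite{Hur2}, a local product decomposition, and only shorten its execution. Lemma \ref{lem:Artin} goes back to Artin \cite{Artin} and is \cite[Proposition 3.7]{Hur1}. We use a theorem of McCord \cite{McCord} where \cite{Hur2} uses one of Smale \cite{Smale}. Grids are related to the descriptions of geometric realisation by cuts of an interval, due to Besser \cite{Besser} and Drinfeld \cite{Drinfeld}.

\tableofcontents

\section{Values of loops}\label{sec:values}
In this section we recall configurations, and evaluate them on loops that enclose several points.

\subsection{PMQs}
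A \emph{PMQ} \cite[Section 2]{Hur1} is a set $\Q$ with a unit $\one$, a conjugation $(a,b)\mapsto a^b$ and a partially defined product. The product is unital, each map $(-)^b$ is an automorphism of the whole structure, and
\[
a^{\one}=a^a=a,\qquad (ab)c=a(bc),\qquad ab=b\,a^b,\qquad a^{bc}=(a^b)^c.
\]
In the two middle identities each side is defined exactly when the other is; the last one is required when $bc$ is defined. A PMQ is \emph{complete} if all products are defined. A group is a complete PMQ, with $g^h=h^{-1}gh$. We let $\Q_\infty$ be the monoid obtained by adjoining to $\Q$ an absorbing element $\infty$, and setting all undefined products equal to $\infty$.

A \emph{PMQ-group pair} $(\Q,G)$ consists of a map of PMQs $\fe\colon\Q\to G$ to a group, and a right action $(a,g)\mapsto a^g$ of $G$ on $\Q$ by automorphisms, such that $a^{\fe(b)}=a^b$ and $\fe(a^g)=\fe(a)^g$. An example is $(\Q,\cG(\Q))$, where $\cG(\Q)$ is the initial group receiving a map from $\Q$. A morphism of pairs $(\Psi,\Phi)$ is a map of PMQs and a map of groups, compatible with $\fe$ and with the actions.

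A \emph{standard move} on a sequence of group elements replaces two consecutive terms $(g,h)$ by $(h,g^h)$, or conversely. The following lemma is proved in Appendix \ref{sec:deferred}.
\begin{lem}\label{lem:Artin}
In the free group on $f_1,\dots,f_k$, let $g_1,\dots,g_n$ be conjugates of generators with $g_1\cdots g_n=f_1\cdots f_r$, for some $0\le r\le k$. Then standard moves transform $(g_1,\dots,g_n)$ into $(f_1,\dots,f_r)$.
\end{lem}

\subsection{Meridians}
We identify $\C$ with $\R^2$, denote by $\bH$ the closed upper half-plane, and take $*=(0,-1)$ as basepoint. For a finite set $P\subset\bH$ put $\fG(P)=\pi_1(\C\setminus P,*)$. Loops are based at $*$, are composed from left to right, and are identified in the notation with their classes.

\begin{defn}
A \emph{disc} is an open subset of $\C$ homeomorphic to $\R^2$. For a disc $V$, we let $\del_PV\subset\fG(P)$ be the conjugacy class of a clockwise simple closed curve in $V\setminus P$ enclosing $P\cap V$. If $P\cap V=\set{z}$, the elements of $\del_PV$ are the \emph{meridians} of $z$. A \emph{meridian basis} is a basis of the free group $\fG(P)$ consisting of one meridian of each point of $P$.
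\end{defn}
We use the following standard fact. It is seen by joining $*$ to the points of $P$ by a system of arcs adapted to two nested curves, and conjugating the resulting basis.
\begin{itemize}[leftmargin=2.5em]
\item[(F)] Let $V'\subseteq V$ be discs containing $r'$ and $r$ points of $P$, and let $g\in\del_PV$. There is a meridian basis $f_1,\dots,f_k$, beginning with meridians of the points in $V$, such that $g=f_1\cdots f_r$ and $f_1\cdots f_{r'}\in\del_PV'$.
\end{itemize}

\subsection{Configurations and values}
A \emph{nice couple} is a pair of semi-algebraic sets $\cY\subseteq\cX\subseteq\bH$ with $\cY$ closed in $\cX$. Fix a nice couple and a PMQ-group pair $(\Q,G)$.

\begin{defn}[{\cite[Definition 3.5]{Hur2}}]\label{defn:conf}
A \emph{configuration} is a triple $\fc=(P,\psi,\phi)$. Here $P\subset\cX$ is a finite set, the \emph{support}; $\phi\colon\fG(P)\to G$ is a homomorphism; and $\psi$ assigns an element of $\Q$ to each meridian $m$ of a point of $P\setminus\cY$, in such a way that
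\[
\fe(\psi(m))=\phi(m),\qquad \psi(m^h)=\psi(m)^{\phi(h)}\quad\text{for all }h\in\fG(P).
\]
The set of configurations is $\Hur(\cX,\cY;\Q,G)$. We abbreviate $\Hur(\cX,\emptyset;\Q,\cG(\Q))$ to $\Hur(\cX;\Q)$, and we write $\fc'=(P',\psi',\phi')$ for a second configuration.
\end{defn}
These conditions spell out that $(\psi,\phi)$ is a morphism of PMQ-group pairs, which is the wording of \cite{Hur2}. The next lemma is \cite[Theorem 3.3]{Hur1}.

\begin{lem}\label{lem:free}
Let $(f_z)_{z\in P}$ be a meridian basis. Arbitrary choices of $\psi(f_z)\in\Q$ for $z\notin\cY$, and of $\phi(f_z)\in G$ for $z\in\cY$, extend uniquely to a configuration with support $P$.
\end{lem}
\begin{proof}
We must put $\phi(f_z)=\fe(\psi(f_z))$ and $\psi(f_z^h)=\psi(f_z)^{\phi(h)}$ for $z\notin\cY$. The second formula is unambiguous, because the centraliser of $f_z$ is generated by $f_z$, and $a^a=a$ in $\Q$.
\end{proof}

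\begin{defn}
An element $g\in\fG(P)$ \emph{has value} $a\in\Q_\infty$ at $\fc$ if $g=m_1\cdots m_r$ for some meridians $m_i$ of points of $P\setminus\cY$, with $r\ge0$ and $\psi(m_1)\cdots\psi(m_r)=a$. We call $g$ \emph{simple} if $g\in\del_PV$ for a disc $V$ disjoint from $P\cap\cY$.
\end{defn}
In general an element may have several values, or none. If $g$ and $g'$ have values $a$ and $a'$, and $h\in\fG(P)$, then clearly
\begin{equation}\label{eq:rules}
gg'\text{ has value }aa',\qquad g^h\text{ has value }a^{\phi(h)},\qquad \phi(g)=\fe(a)\text{ if }a\neq\infty.
\end{equation}

\begin{lem}\label{lem:value}
A simple element $g$ has exactly one value at $\fc$. We denote it by $\hpsi(g)$.
\end{lem}
\begin{proof}
By (F) we have $g=f_1\cdots f_r$ for a meridian basis whose first $r$ elements are meridians of points outside $\cY$. So $g$ has a value. By Lemma \ref{lem:Artin}, any other factorisation of $g$ into meridians arises from this one by standard moves. A move exchanges consecutive $\psi$-images $(a,b)$ with $(b,a^b)$, and $ab=b\,a^b$ in $\Q_\infty$.
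\end{proof}

\section{The topology of Hurwitz-Ran spaces}\label{sec:topology}
In this section we recall normal neighbourhoods and show that finitely many loops detect them.

An \emph{adapted covering} of $P$ is a family $\uU=(U_z)_{z\in P}$ of convex, semi-algebraic open sets $U_z\ni z$, whose closures are compact, pairwise disjoint and miss $*$, and such that $\bar U_z\cap\cY=\emptyset$ for $z\notin\cY$. We also write $\uU$ for the union of the $U_z$. There are arbitrarily small adapted coverings, and $\pi_1(\C\setminus\uU,*)\to\fG(P)$ is an isomorphism.

\begin{defn}[{\cite[Definition 3.7]{Hur2}}]\label{defn:normal}
The \emph{normal neighbourhood} $\fU(\fc;\uU)$ is the set of configurations $\fc'$ such that:
\begin{enumerate}[label=(N\arabic*)]
\item $P'$ is contained in $\uU$ and meets each $U_z$;
\item $\phi'(\gamma)=\phi(\gamma)$ for all loops $\gamma$ in $\C\setminus\uU$;
\item if a loop $\gamma$ in $\C\setminus\uU$ is a meridian of $z\in P\setminus\cY$, then $\gamma$ has value $\psi(\gamma)$ at $\fc'$.
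\end{enumerate}
\end{defn}
A loop as in (N3) lies in $\del_{P'}U_z$. It is therefore simple for $\fc'$, and (N3) says that $\hpsi'(\gamma)=\psi(\gamma)$. In \cite{Hur2}, where $\hpsi$ is called $\psi^{\mathrm{ext}}$, it is also required that $\hpsi'\ne\infty$ on all clockwise simple closed curves in $U_z\setminus P'$, for $z\notin\cY$. This is automatic by (F), since an initial part of a defined product is defined.

\begin{lem}\label{lem:test}
Let $\uU$ be an adapted covering of the support of $\fc$.
\begin{enumerate}
\item Let $(\gamma_z)_{z\in P}$ be loops in $\C\setminus\uU$ forming a meridian basis. A configuration $\fc'$ satisfying \emph{(N1)} lies in $\fU(\fc;\uU)$ if and only if $\phi'(\gamma_z)=\phi(\gamma_z)$ for $z\in\cY$ and $\hpsi'(\gamma_z)=\psi(\gamma_z)$ for $z\notin\cY$.
\item If a loop in $\C\setminus\uU$ has value $a$ at $\fc$, then it has value $a$ at every $\fc'\in\fU(\fc;\uU)$.
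\item If $\fc'\in\fU(\fc;\uU)$ and $\uU'\subseteq\uU$ is an adapted covering of $P'$, then $\fU(\fc';\uU')\subseteq\fU(\fc;\uU)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from \eqref{eq:rules}: the $\gamma_z$ generate $\pi_1(\C\setminus\uU,*)$, and the loops in (N3) are conjugate to them in this group. For (2), a factorisation into meridians in $\fG(P)$ also holds in $\pi_1(\C\setminus\uU,*)$; apply (N3) to each factor and multiply. In (3), conditions (N1) and (N2) are clear, and (N3) follows from (2) applied to $\fc'$ and $\uU'$.
\end{proof}
By (3), normal neighbourhoods are the basis of a topology, and those given by small coverings of $P$ form a neighbourhood basis at $\fc$. With this topology, $\Hur(\cX,\cY;\Q,G)$ is the \emph{Hurwitz-Ran space}. It is Hausdorff. Indeed, configurations with different supports are separated by (N1) for small coverings. Configurations with the same support are separated by any adapted covering $\uU$, because an element of $\fU(\fc;\uU)$ determines $\phi$ and $\psi$.

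\section{Functoriality}\label{sec:functoriality}
In this section we prove Theorem \ref{thm:A} by lifting the test loops of Lemma \ref{lem:test}.

\subsection{Morphisms of nice couples}
\begin{defn}
A \emph{lax morphism} $(\cX,\cY)\to(\cX',\cY')$ is a proper continuous map $\xi\colon(\C,*)\to(\C,*)$ of degree $1$, with non-empty connected fibres, such that $\xi(\cX)\subseteq\cX'$ and $\xi(\cY)\subseteq\cY'$. It is a \emph{morphism} if each point of $\cX'\setminus\cY'$ has at most one preimage in $\cX$.
\end{defn}
A preimage of a point of $\cX'\setminus\cY'$ cannot lie in $\cY$. Hence these classes contain those of \cite[Definitions 4.2 and 4.3]{Hur2}, where $\xi$ is in addition semi-algebraic with contractible fibres.

We use the following case of \cite[Theorem 6]{McCord}: a continuous map $E\to B$ is a weak homotopy equivalence if it restricts to one over each member of some basis of the topology of $B$.

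\begin{lem}\label{lem:plane}
Let $\xi$ be a lax morphism.
\begin{enumerate}
\item Preimages of connected sets are connected, and preimages of discs are discs.
\item For every open set $W\ni *$, the map $\pi_1(\xi^{-1}W,*)\to\pi_1(W,*)$ is an isomorphism.
\item Let $P\subset\cX$ be finite and $P'=\xi(P)$. There is a unique homomorphism $\xi^*\colon\fG(P')\to\fG(P)$ such that $\xi^*(\xi\gamma)=\gamma$ for all loops $\gamma$ avoiding $\xi^{-1}P'$. It sends $\del_{P'}V$ into $\del_P(\xi^{-1}V)$, for every disc $V$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Extend $\xi$ to $S^2=\C\cup\set{\infty}$. The extension is a closed surjection with connected fibres, so preimages of connected sets are connected. A non-empty open set $V\subseteq\C$ is a disc if and only if $V$ and $S^2\setminus V$ are connected.

(2) Apply McCord's theorem to the basis of all discs contained in $W$.

(3) The first claim is (2) for $W=\C\setminus P'$. For the second, choose a closed topological disc $K\subset V$ containing $P'\cap V$, and a point $w\in K$. In the disc $\xi^{-1}V$ choose a clockwise simple closed curve $\beta$ enclosing the compact set $\xi^{-1}K$. Then $\beta$ represents $\del_P(\xi^{-1}V)$. As $\beta$ encloses the whole fibre over $w$ and $\xi$ has degree $1$, the curve $\xi\beta$ has winding number $-1$ around $w$. The winding number classifies closed curves in the annulus $V\setminus K$, so $\xi\beta$ represents $\del_{P'}V$.
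\end{proof}
By (1), lax morphisms are closed under composition, and then so are morphisms.

\subsection{Induced maps}
Let $\xi$ be a morphism; if $\Q$ is complete, we allow it to be lax. By Lemma \ref{lem:plane}(3) and the inclusion $\xi(\cY)\subseteq\cY'$, the map $\xi^*$ sends simple elements to simple elements. Following \cite{Hur2}, we define $\xi_*\fc=(P',\psi',\phi')$ by
\[
P'=\xi(P),\qquad \phi'=\phi\circ\xi^*,\qquad \psi'(m)=\hpsi(\xi^*m).
\]
We have $\psi'(m)\neq\infty$. This is clear if $\Q$ is complete. If $\xi$ is a morphism, it holds because $\xi^*m$ is a meridian, by Lemma \ref{lem:plane}(3). By \eqref{eq:rules}, the triple $\xi_*\fc$ is a configuration. If $g\in\fG(P')$ is simple, we can factor it into meridians and apply $\xi^*$; this shows that $\xi^*g$ has value $\hpsi'(g)$ at $\fc$. By Lemma \ref{lem:value},
\begin{equation}\label{eq:push}
\hpsi'(g)=\hpsi(\xi^*g)\qquad\text{for all simple }g\in\fG(P').
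\end{equation}
For a morphism of pairs $(\Psi,\Phi)$ we put $(\Psi,\Phi)_*\fc=(P,\Psi\psi,\Phi\phi)$.

\begin{thm}\label{thm:functor}
The maps $(\Psi,\Phi)_*$ and $\xi_*$ are continuous and functorial, and they commute with each other. Moreover $(\xi,\fc)\mapsto\xi_*\fc$ is jointly continuous, for the compact-open topology on the maps $\xi$.
\end{thm}
\begin{proof}
The map $\Psi$ preserves defined products, and hence values other than $\infty$. Thus $(\Psi,\Phi)_*$ sends $\fU(\fc;\uU)$ into $\fU((\Psi,\Phi)_*\fc;\uU)$ and commutes with $\xi_*$; it is clearly functorial. The characterisation of $\xi^*$ gives $(\eta\xi)^*=\xi^*\eta^*$, and then \eqref{eq:push} gives $(\eta\xi)_*=\eta_*\xi_*$. The identity of $\C$ induces the identity.

We prove joint continuity at $(\xi_0,\fc)$. Let $\fc'=(\xi_0)_*\fc$, let $\uU'$ be an adapted covering of $P'$, and let $W$ be the complement of the closure of $\uU'$. By Lemma \ref{lem:plane}(2) there are loops $\gamma_w$ in $\xi_0^{-1}W$, for $w\in P'$, such that the loops $\gamma'_w=\xi_0\gamma_w$ form a meridian basis of $\fG(P')$. Choose an adapted covering $\uU$ of $P$ with $\xi_0(\bar U_z)\subset U'_{\xi_0(z)}$ for all $z\in P$. The loops $\gamma_w$ then avoid $\uU$. For all $\xi$ close to $\xi_0$:
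\begin{itemize}
\item $\xi(\bar U_z)\subset U'_{\xi_0(z)}$ for all $z\in P$;
\item the linear homotopy from $\xi\gamma_w$ to $\gamma'_w$ stays in $W$, for all $w\in P'$.
\end{itemize}
Take such a $\xi$ and any $\fd\in\fU(\fc;\uU)$; we indicate by a subscript the configuration to which a monodromy belongs. By the first property, $\xi_*\fd$ satisfies (N1) for $\uU'$. By the second, $\xi^*\gamma'_w=\gamma_w$ with respect to the support of $\fd$. Hence
\[
\phi_{\xi_*\fd}(\gamma'_w)=\phi_{\fd}(\gamma_w)=\phi_{\fc}(\gamma_w)=\phi_{\fc'}(\gamma'_w).
\]
For $w\notin\cY'$ the loop $\gamma'_w$ is simple for $\xi_*\fd$ and for $\fc'$. So \eqref{eq:push} and Lemma \ref{lem:test}(2) give
\[
\hpsi_{\xi_*\fd}(\gamma'_w)=\hpsi_{\fd}(\gamma_w)=\hpsi_{\fc}(\gamma_w)=\psi_{\fc'}(\gamma'_w).
\]
By Lemma \ref{lem:test}(1), we have $\xi_*\fd\in\fU(\fc';\uU')$.
\end{proof}

\section{Grids and cells}\label{sec:grids}
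In this section we construct the continuous bijection $\upsilon$. From now on $\Q$ is \emph{augmented}, meaning that $ab=\one$ implies $a=b=\one$.

\subsection{The two spaces}
The \emph{completion} $\hQ$ is the initial complete PMQ receiving a map from $\Q$. We recall from \cite[Sections 2 and 4]{Hur1} that $\hQ$ is augmented, that $\cG(\hQ)=\cG(\Q)$, and the following.
\begin{itemize}[leftmargin=2.5em]
\item[(C)] $\Q$ embeds in $\hQ$ as a conjugation-invariant subset. A product of elements of $\hQ$ lies in $\Q$ if and only if all factors lie in $\Q$ and their product is defined in $\Q$.
\end{itemize}

\begin{nota}
Let $\cR=[0,1]^2$ and $\mcR=(0,1)^2$. We denote by $\Hur(\cX;\Q_+)\subseteq\Hur(\cX;\Q)$ the subspace of configurations with $\psi(m)\ne\one$ for all meridians $m$, and we put $H=\Hur(\cR;\hQ_+)$. By (C), the space $\Hur(\mcR;\Q_+)$ is a topological subspace of $H$.
\end{nota}

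The bisimplicial set $\Arr(\Q)$ is described in \cite[Definition 6.6 and Lemma 6.8]{Hur1}. Its $(p,q)$-simplices are the \emph{arrays} $\ua=(a_{i,j})$ of elements of $\hQ$, with columns $0\le i\le p+1$ and rows $0\le j\le q+1$. The face map $d^\ver_j$ merges rows $j$ and $j+1$, and $d^\hor_i$ merges columns $i$ and $i+1$. The merged entries are, respectively,
\begin{equation}\label{eq:faces}
a_{i,j}\,a_{i,j+1}\qquad\text{and}\qquad (a_{i,j})^{a_{i+1,0}\cdots a_{i+1,j-1}}\,a_{i+1,j}.
\end{equation}
Degeneracy maps insert an inner row or column of units. An array is thus non-degenerate if and only if each inner row and each inner column contains a non-unit. Since $\hQ$ is augmented, a merged entry is $\one$ only if both original entries are. In particular, faces of non-degenerate arrays are non-degenerate.

We write $\Delta^p=\set{\us: 0=s_0\le s_1\le\dots\le s_p\le s_{p+1}=1}$, with $k$-th face $\set{s_k=s_{k+1}}$. Each point of the CW complex $|\Arr(\Q)|$ has a unique \emph{normal form} $[\ua;\us,\ut]$, with $\ua$ non-degenerate and $(\us,\ut)$ interior to $\Delta^p\times\Delta^q$.

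Let $\ub$ be non-degenerate and let $(\us,\ut)$ be arbitrary. The normal form of $[\ub;\us,\ut]$ is found by deleting repeated coordinates, and replacing $\ub$ by its iterated face $\ub|_{S,T}$ spanned by the sets of vertices
\begin{equation}\label{eq:ST}
S=\set{k: s_k<s_{k+1}},\qquad T=\set{k: t_k<t_{k+1}}.
\end{equation}
This operation does not change the \emph{support} $\set{(s_i,t_j): b_{i,j}\neq\one}\subset\cR$.

An array is \emph{admissible} if its entries lie in $\Q$ and its outer rows and columns consist of units. The other arrays form a bisimplicial subset $\NAdm(\Q)$, and by definition
\[
\Hur^\Delta(\Q)=|\Arr(\Q)|\setminus|\NAdm(\Q)|.
\]

\subsection{The array of a configuration on a grid}
\begin{defn}
A \emph{grid} $\Gamma$ consists of vertical lines at abscissae $0<u_0<\dots<u_p<1$ and horizontal lines at ordinates $0<v_0<\dots<v_q<1$, with $p,q\geq0$. Put $u_{-1}=v_{-1}=-\frac12$ and $u_{p+1}=v_{q+1}=\frac32$. The \emph{boxes} of $\Gamma$ are
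\[
B_{i,j}=(u_{i-1},u_i)\times(v_{j-1},v_j),\qquad 0\le i\le p+1,\quad 0\le j\le q+1.
\]
For $0\le i\le p+1$ and $-1\le j\le q+1$, let $\rho_{i,j}$ be the polygonal loop with vertices
\[
*,\quad (u_{i-1},-\tfrac12),\quad (u_{i-1},v_j),\quad (u_i,v_j),\quad (u_i,-\tfrac12),\quad *.
\]
For $j\ge0$ put $\ell_{i,j}=\rho_{i,j-1}^{-1}\rho_{i,j}$.
\end{defn}
Suppose that the support $P$ of $\fc\in H$ avoids the lines of $\Gamma$. In $\fG(P)$ we have $\rho_{i,-1}=\one$, and $\ell_{i,j}\in\del_PB_{i,j}$. We define an array
\[
\Gamma(\fc)=\big(\hpsi(\ell_{i,j})\big)_{i,j}\in\Arr_{p,q}(\Q).
\]
Since $\hQ$ is augmented, an entry of $\Gamma(\fc)$ is $\one$ exactly when its box contains no point of $P$.

\begin{lem}\label{lem:erase}
Erasing the vertical line at $u_i$ (when $p\ge1$) changes $\Gamma(\fc)$ into $d_i^\hor\Gamma(\fc)$. Erasing the horizontal line at $v_j$ (when $q\geq1$) changes it into $d_j^\ver\Gamma(\fc)$.
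\end{lem}
\begin{proof}
Only the loops of the merged boxes change. If we erase the line at $v_j$, these loops are $\rho_{i,j-1}^{-1}\rho_{i,j+1}=\ell_{i,j}\ell_{i,j+1}$. If we erase the line at $u_i$, they are
\[
(\rho_{i,j-1}\rho_{i+1,j-1})^{-1}(\rho_{i,j}\rho_{i+1,j})=(\ell_{i,j})^{\rho_{i+1,j-1}}\,\ell_{i+1,j},
\]
where $\rho_{i+1,j-1}=\ell_{i+1,0}\cdots\ell_{i+1,j-1}$. By \eqref{eq:rules} and Lemma \ref{lem:value}, their values are the entries \eqref{eq:faces}.
\end{proof}

\subsection{The bijection \texorpdfstring{$\upsilon$}{upsilon}}
Let $\fc\in H$, and write
\[
\Re(P)\cup\set{0,1}=\set{s_0<\dots<s_{p+1}},\qquad \Im(P)\cup\set{0,1}=\set{t_0<\dots<t_{q+1}}.
\]
We call the intervals $(s_k,s_{k+1})$ and $(t_k,t_{k+1})$ the \emph{gaps} of $P$. A grid \emph{separates} $P$ if it has exactly one line in each gap, and no other lines. Any two separating grids can be slid into each other without crossing $P$. They therefore give the same array $\Gamma(\fc)$, which is non-degenerate; we call it \emph{the array of $\fc$}.

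A box of a separating grid contains at most one point of $P$, and the loops $\ell_{i,j}$ of the occupied boxes form a meridian basis. Indeed, the fundamental group of the graph formed by the sides of all boxes, joined to $*$ by a segment, is free on the $\rho_{i,j}$ with $j\ge0$, and hence on the $\ell_{i,j}$. Filling in the empty boxes gives a space whose inclusion in $\C\setminus P$ is a homotopy equivalence.

Thus $\fc$ determines a normal form $[\Gamma(\fc);\us,\ut]$ with support $P$. Conversely, the support of a normal form $[\ua;\us,\ut]$ has exactly the gaps given by $\us$ and $\ut$, since $\ua$ is non-degenerate. By Lemma \ref{lem:free}, exactly one configuration in $H$ has this support and the array $\ua$. We obtain a support-preserving bijection
\[
\upsilon\colon|\Arr(\Q)|\to H.
\]
The array of $\fc$ is admissible exactly when $P\subset\mcR$ and $\psi$ takes values in $\Q$. So $\upsilon$ restricts to a bijection $\Hur^\Delta(\Q)\to\Hur(\mcR;\Q_+)$.

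Now let $\Gamma$ separate the support of $\fc\in H$, and let $\uU$ be an adapted covering so small that each $U_z$ lies in a box. Apply Lemma \ref{lem:test}(1) to the loops $\ell_{i,j}$ of the occupied boxes. It gives
\begin{equation}\label{eq:key}
\fU(\fc;\uU)\cap H=\set{\fc'\in H:\ P'\subset\uU\ \text{ and }\ \Gamma(\fc')=\Gamma(\fc)}.
\end{equation}
On the right-hand side $P'$ automatically meets each $U_z$, because the corresponding entry of $\Gamma(\fc)$ is not $\one$. The sets \eqref{eq:key} form a neighbourhood basis of $\fc$ in $H$.

\begin{prop}\label{prop:continuous}
The bijection $\upsilon$ is continuous.
\end{prop}
\begin{proof}
It suffices to show that $(\us,\ut)\mapsto\upsilon[\ub;\us,\ut]$ is continuous on $\Delta^p\times\Delta^q$, for each non-degenerate $\ub$. Fix $(\us,\ut)$, put $\fc=\upsilon[\ub;\us,\ut]$, and take $S,T$ as in \eqref{eq:ST} and $\Gamma,\uU$ as in \eqref{eq:key}. Then $\Gamma$ has one line in $(s_k,s_{k+1})$ for each $k\in S$, and one in $(t_k,t_{k+1})$ for each $k\in T$. Moreover $\Gamma(\fc)=\ub|_{S,T}$.

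Let $(\us',\ut')$ be close to $(\us,\ut)$, with associated sets $S',T'$, and put $\fc'=\upsilon[\ub;\us',\ut']$. Then $P'\subset\uU$, and the lines of $\Gamma$ lie in the intervals $(s'_k,s'_{k+1})$ for $k\in S$ and $(t'_k,t'_{k+1})$ for $k\in T$. Add one line for each element of $S'\setminus S$ and of $T'\setminus T$, so as to separate $P'$. On the enlarged grid $\fc'$ has the array $\ub|_{S',T'}$. Erasing the added lines, we get from Lemma \ref{lem:erase} that $\Gamma(\fc')=\ub|_{S,T}=\Gamma(\fc)$. So $\fc'$ lies in the set \eqref{eq:key}.
\end{proof}

\begin{lem}\label{lem:star}
If $\fc'$ lies in the set \eqref{eq:key}, then the array of $\fc$ is an iterated face of the array of $\fc'$ (possibly equal to it).
\end{lem}
\begin{proof}
As $\Gamma(\fc')=\Gamma(\fc)$ is non-degenerate, there is a point of $P'$ between any two parallel lines of $\Gamma$. So each gap of $P'$ contains at most one line of $\Gamma$, and we can add lines to $\Gamma$ to obtain a grid separating $P'$. Erase them again and apply Lemma \ref{lem:erase}.
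\end{proof}

\section{Locally finite and Poincar\'e PMQs}\label{sec:Poincare}
In this section we prove Theorems \ref{thm:B} and \ref{thm:C}. An augmented PMQ $\Q$ is \emph{locally finite} if each $a\in\Q$ has only finitely many factorisations $a=a_1\cdots a_r$ with $r\geq0$ and all $a_i\in\Q_+$.

\subsection{The homeomorphism}
\begin{lem}\label{lem:finite}
Let $\Q$ be locally finite. An array $\ua$ with entries in $\Q$ is an iterated face of only finitely many non-degenerate arrays.
\end{lem}
\begin{proof}
By (C), an array having $\ua$ as an iterated face also has entries in $\Q$. For $x\in\Q$, let $h(x)$ be the greatest length of a factorisation of $x$ into elements of $\Q_+$. Then $h$ is conjugation invariant, it is positive on $\Q_+$, and $h(xy)\ge h(x)+h(y)$. So face maps do not decrease the sum of $h$ over all entries. A non-degenerate $(p,q)$-simplex has at least $\max(p,q)$ non-unit entries. If it has $\ua$ as an iterated face, then $p,q\le\sum h(a_{i,j})$.

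It remains to see that an array with entries in $\Q$ has finitely many preimages under each face map. Each merged entry can be written as a product of two factors in finitely many ways, and by \eqref{eq:faces} these factors determine the preimage. For $d_i^\hor$, the second factors give column $i+1$, and then the first factors give column $i$.
\end{proof}

\begin{thm}\label{thm:homeo}
For an augmented PMQ $\Q$, the bijection $\upsilon\colon\Hur^\Delta(\Q)\to\Hur(\mcR;\Q_+)$ is a homeomorphism if and only if $\Q$ is locally finite.
\end{thm}
\begin{proof}
Let $\Q$ be locally finite and let $\fc\in\Hur(\mcR;\Q_+)$. Let $K\subset|\Arr(\Q)|$ be the union of the closed cells whose arrays have the array of $\fc$ as an iterated face. By Lemma \ref{lem:finite}, $K$ is compact. Since $\upsilon$ is continuous and $H$ is Hausdorff, $\upsilon\colon K\to\upsilon(K)$ is a homeomorphism. By Lemma \ref{lem:star}, $\upsilon(K)$ is a neighbourhood of $\fc$ in $H$. Hence $\upsilon^{-1}$ is continuous at $\fc$.

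Conversely, suppose that some $a\in\Q$ has infinitely many distinct factorisations into at least two elements of $\Q_+$, and choose a sequence of them. Place the factors of the $n$-th one, from bottom to top, on a vertical segment of length $1/(n+2)$ centred at $(\frac12,\frac12)$. This defines points $x_n\in\Hur^\Delta(\Q)$. They lie in distinct open cells, so they form a closed set. By Lemma \ref{lem:erase} and \eqref{eq:key}, the sequence $\upsilon(x_n)$ converges to the one-point configuration at $(\frac12,\frac12)$ with monodromy $a$, which is not among its terms. So $\upsilon$ is not a closed map.
\end{proof}

\subsection{Poincar\'e PMQs}
Let $\Q$ be locally finite, and identify $\Hur^\Delta(\Q)$ with $\Hur(\mcR;\Q_+)$. The arrays with total product $\prod_i\prod_ja_{i,j}=a\in\hQ$ form a summand $\Arr(\Q)(a)$ of $\Arr(\Q)$. It determines a subcomplex $\NAdm(\Q)(a)$, and an open and closed subspace $\Hur^\Delta(\Q)(a)$, which is connected by \cite[Theorem 6.14]{Hur1}. For $z\in\mcR$ and $a\in\Q_+$, let $\fc_{z,a}\in\Hur^\Delta(\Q)(a)$ be the configuration with support $\set z$ and monodromy $a$.

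\begin{lem}\label{lem:product}
Each $\fc\in\Hur(\mcR;\Q_+)$ has an open neighbourhood homeomorphic to a finite product of open neighbourhoods of configurations $\fc_{z_i,a_i}$, with $a_i\in\Q_+$. The homeomorphism sends $\fc$ to $(\fc_{z_i,a_i})_i$.
\end{lem}
\begin{proof}
Let $\uU=(U_1,\dots,U_k)$ be an adapted covering of the support $\set{z_1,\dots,z_k}$ of $\fc$. Join $*$ to each $\bar U_i$ by an arc meeting $\bigcup_j\bar U_j$ only at its endpoint, these arcs being disjoint except at $*$. Let $T_i$ be the union of $\bar U_i$ and its arc. For a finite set $P'\subset\uU$, the group $\fG(P')$ is the free product of the groups $\pi_1(T_i\setminus P',*)\cong\fG(P'\cap U_i)$, and meridian bases of the factors combine to a meridian basis. By Lemma \ref{lem:free}, restriction to the factors is a bijection $\fc'\mapsto(\fc'_i)_i$ from configurations supported in $\uU$ to tuples of configurations supported in $U_1,\dots,U_k$.

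A value of a loop in $T_i$ at $\fc'_i$ is also a value at $\fc'$. Apply Lemma \ref{lem:test}(1) with test loops in the sets $T_i$. It shows that small normal neighbourhoods of $\fc'$ correspond to products of small normal neighbourhoods of the $\fc'_i$. The bijection is thus a homeomorphism, and it sends $\fc$ to a tuple of one-point configurations.
\end{proof}

As in \cite[Definition 9.4]{Hur2}, a space is an \emph{$R$-homology manifold} if its local homology at each point, with coefficients in $R$, is a single copy of $R$ in one degree. Part (3) below is the variant of Theorem \ref{thm:C} stated in \cite[Theorem 9.6]{Hur2}.

\begin{thm}\label{thm:Poincare}
Let $\Q$ be locally finite.
\begin{enumerate}
\item If $\Hur^\Delta(\Q)(a)$ is a topological manifold for all $a\in\Q$, then $\Q$ is Poincar\'e.
\item If $\Hur^\Delta(\Q)(a)$ is an $R$-homology manifold for all $a\in\Q$, then $\Q$ is $R$-Poincar\'e.
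\item If $H_*(|\Arr(\Q)(a)|,|\NAdm(\Q)(a)|;R)$ is a single copy of $R$ in one degree for all $a\in\Q$, then $\Q$ is $R$-Poincar\'e.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) follows from Lemma \ref{lem:product}, since $\fc_{z_i,a_i}$ lies in the open set $\Hur^\Delta(\Q)(a_i)$ and $a_i\in\Q$. For (2), apply the K\"unneth theorem to the same product. The local homology at each $\fc_{z_i,a_i}$ is free of rank one, hence so is that at $\fc$, and the degrees add.

For (3), it suffices by the same argument to identify the local homology at $\fc_{z,a}$ with the given relative homology. For $x\in|\Arr(\Q)(a)|$, let $\lambda(x)\in[0,1]$ be the least $\lambda$ such that the support of $x$ lies in $z+\lambda(\cR-z)$. The function $\lambda$ is continuous on each closed cell, and it vanishes only at $\fc_{z,a}$. By (C), all entries of all arrays in $\Arr(\Q)(a)$ lie in $\Q$, so $\lambda^{-1}(1)=|\NAdm(\Q)(a)|$.

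For $\lambda(x)>0$, dilate the support of $x$ about $z$ by a factor increasing linearly from $1$ to $1/\lambda(x)$, keeping the array fixed. This is continuous on closed cells and compatible with faces, and it fixes $\lambda^{-1}(1)$. It is therefore a deformation retraction of $|\Arr(\Q)(a)|\setminus\set{\fc_{z,a}}$ onto $|\NAdm(\Q)(a)|$. The claim follows by excision.
\end{proof}

\appendix
\section{Deferred proof}\label{sec:deferred}
\subsection{Proof of Lemma \ref{lem:Artin}}
Comparing exponent sums gives $n=r$, and we may assume $r\geq 1$. After standard moves, we may also assume that the total word length of the $g_j$ is minimal. Write $g_j=u_jy_ju_j^{-1}$ as a reduced word, with $y_j$ a generator.

Suppose that the cancellation in some product $g_jg_{j+1}$ reaches $y_j$ or $y_{j+1}$. Then the words $u_jy_j^{-1}u_j^{-1}$ and $u_{j+1}y_{j+1}u_{j+1}^{-1}$ share an initial segment longer than $\min(|u_j|,|u_{j+1}|)$. As $y_j^{-1}\ne y_{j+1}$, the lengths $|u_j|$ and $|u_{j+1}|$ differ.
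\begin{itemize}
\item If $|u_j|<|u_{j+1}|$, then $u_{j+1}=u_jy_j^{-1}w$ as a reduced word. So $g_ju_{j+1}=u_jw$, and $g_jg_{j+1}g_j^{-1}$ is shorter than $g_{j+1}$.
\item If $|u_j|>|u_{j+1}|$, then $u_j=u_{j+1}y_{j+1}w$ as a reduced word. So $g_{j+1}^{-1}u_j=u_{j+1}w$, and $g_{j+1}^{-1}g_jg_{j+1}$ is shorter than $g_j$.
\end{itemize}
In both cases a standard move lowers the total length, which is a contradiction.

Let $w_j$ be the reduced form of $u_j^{-1}u_{j+1}$. We have shown that the word
\[
u_1y_1w_1y_2\cdots w_{r-1}y_ru_r^{-1}
\]
is reduced. It represents $f_1\cdots f_r$, which has length $r$, so $u_1$ and all $w_j$ are empty. Hence all $u_j$ are empty, and $g_j=y_j=f_j$ for all $j$. \qed

\begin{thebibliography}{Bia21a}
\bibitem[Art25]{Artin} E.~Artin, \emph{Theorie der Z\"opfe}, Abh. Math. Sem. Univ. Hamburg \textbf{4} (1925), 47--72.
\bibitem[Bes03]{Besser} A.~Besser, \emph{A simple approach to geometric realization of simplicial and cyclic sets}, arXiv:math/0305254.
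\bibitem[Bia21a]{Hur2} A.~Bianchi, \emph{Hurwitz-Ran spaces}, arXiv:2107.01167.
\bibitem[Bia21b]{Hur3} A.~Bianchi, \emph{Deloopings of Hurwitz spaces}, arXiv:2107.13081.
\bibitem[Bia21c]{Hur4} A.~Bianchi, \emph{Moduli spaces of Riemann surfaces as Hurwitz spaces}, arXiv:2112.10864.
\bibitem[Bia25]{Hur1} A.~Bianchi, \emph{Partially multiplicative quandles and simplicial Hurwitz spaces}, Doc. Math. \textbf{30} (2025), 611--672; arXiv:2106.09425.
\bibitem[Dri03]{Drinfeld} V.~Drinfeld, \emph{On the notion of geometric realization}, arXiv:math/0304064.
\bibitem[FN62]{FN} R.~Fox and L.~Neuwirth, \emph{The braid groups}, Math. Scand. \textbf{10} (1962), 119--126.
\bibitem[Fuc70]{Fuchs} D.~B.~Fuchs, \emph{Cohomologies of the braid group mod $2$}, Funct. Anal. Appl. \textbf{4} (1970), 143--151.
\bibitem[McC66]{McCord} M.~C.~McCord, \emph{Singular homology groups and homotopy groups of finite topological spaces}, Duke Math. J. \textbf{33} (1966), 465--474.
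\bibitem[Sma57]{Smale} S.~Smale, \emph{A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. \textbf{8} (1957), 604--610.
\end{thebibliography}
\end{document}
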